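\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\DeclareMathOperator{\supp}{supp}

\title{On the number of vertices of the $d$-dimensional Birkhoff polytope}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\Omega^{(2)}_n$ be the polytope of nonnegative $n\times n\times n$ arrays
with all line sums equal to $1$. Its integral vertices are the $L_n$ Latin
squares of order $n$. Linial and Luria proved that it has at least
$L_n^{3/2-o(1)}$ vertices, and with Trakhtman they recently raised this to
$L_n^{2-o(1)}$. We show that the correct exponent is $3$. More precisely, the
number of vertices is $L_n^3\,e^{O(n^2)}$. For every fixed $d\ge2$, the
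corresponding polytope $\Omega^{(d)}_n$ of arrays with $d+1$ indices has
$(\Theta(n))^{(d+1)n^d}$ vertices, and almost all of them have support size
$(d+1-o(1))n^d$. This proves a conjecture of Potapov and Taranenko.

The same construction applies when hyperplane sums are prescribed in place of
line sums. We close with some open questions.
\end{abstract}

\section{Introduction}

The Birkhoff polytope $\Omega_n$ consists of the nonnegative $n\times n$
matrices whose row sums and column sums all equal $1$. Its vertices have a
classical description, due to Birkhoff and von Neumann \cite{Birk,Neum}.

\begin{theorem}
A matrix is a vertex of $\Omega_n$ if and only if it is a permutation matrix.
\end{theorem}

Thus $\Omega_n$ is cut out by $2n$ equations, but each of its vertices has only
$n$ nonzero entries. We show that in higher dimensions a typical vertex has
about as many nonzero entries as there are equations.

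Consider a real array $A$ indexed by the \emph{cells} of $[n]^{d+1}$. A
\emph{$k$-plane} is a set of cells obtained by letting $k$ indices vary and
fixing the rest. The $1$-planes are called \emph{lines} and the $d$-planes
\emph{hyperplanes}. A line has \emph{direction} $j$ if the $j$-th index is the
one that varies. We write $\supp(A)$ for the set of cells where $A$ is nonzero.
Logarithms are natural, and implicit constants may depend on $d$.

Let $\Omega^{(d)}_n$ be the polytope of nonnegative arrays on $[n]^{d+1}$ with
all line sums equal to $1$, and let $v^{(d)}_n$ be its number of vertices.
Linial and Luria \cite{LL} asked for better estimates of $v_n^{(2)}$, for
estimates of $v_n^{(d)}$ when $d>2$, and for the support size of a typical
vertex. Theorem~\ref{main} determines $\log v_n^{(d)}$ up to an additive
$O(n^d)$ for every $d\ge 2$, and Corollary~\ref{typical} gives the typical
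support size. Section~\ref{variation} treats the polytope defined by hyperplane
sums.

\subsection{Background material}

The zero-one members of $\Omega^{(d)}_n$ are called \emph{$d$-permutations} of
order $n$, and their set is denoted by $S^{(d)}_n$. Each of them is a vertex.
For $d=2$ they are the Latin squares, and we put $L_n=|S^{(2)}_n|$. Apart from
elementary facts, our proof uses only the following count.

\begin{theorem}\label{perms}
For fixed $d\ge2$ and $n\to\infty$,
\[ |S^{(d)}_n|=\left((1+o(1))\frac{n}{e^d}\right)^{n^d}. \]
\end{theorem}

The case $d=2$ is a consequence of the classical bounds on permanents; see van
Lint and Wilson \cite[Chapter 17]{VLW}. For $d\ge3$ the upper bound is due to
Linial and Luria \cite{LLperm}, and the lower bound, which is the part we use,
is due to Keevash \cite[Theorem 1.8]{Kee}. Our results for $d=2$ do not depend
on \cite{Kee}.

The number of vertices is bounded from above by counting supports, as in
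\cite{LL}. A vertex is determined by its support, and the corresponding columns
of the constraint matrix are linearly independent. Hence the support has at
most $(d+1)n^d$ cells, this being the number of lines. Recall that
\begin{equation}\label{binom}
\sum_{i\le s}\binom Ni\le\left(\frac{eN}{s}\right)^{s}
\qquad\text{for real } 1\le s\le N .
\end{equation}
For $n\ge d+1$ it follows that
\begin{equation}\label{upper}
v_n^{(d)}\le\left(\frac{en}{d+1}\right)^{(d+1)n^d}.
\end{equation}
McMullen's upper bound theorem improves the constant in \eqref{upper}; see
\cite{LZZ,PT}.

From below, Linial and Luria \cite{LL} proved $v^{(2)}_n\ge L_n^{3/2-o(1)}$. The
best previous bound is due to Linial, Luria and Trakhtman \cite{LLT}.

\begin{theorem}
$v_n^{(2)}\ge L_n^{2-o(1)}$.
\end{theorem}

Both papers build arrays with two entries $\frac12$ in each line, and use an odd
cycle to show that these are vertices. Such arrays have $2n^2$ nonzero entries,
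so by \eqref{binom} there are at most $L_n^{2+o(1)}$ of them. For $d\ge3$ the
best lower bound that we know of is $v_n^{(d)}\ge n^{(1-o(1))n^d}$, which comes
from Theorem~\ref{perms}. Potapov and Taranenko \cite[Conjecture~1]{PT}
conjectured that $\log v_n^{(d)}/(n^d\log n)$ tends to a limit, which would
have to lie between $1$ and $d+1$.

\subsection{A motivating example}

Take $d=2$. To get close to \eqref{upper} we need nearly $3n^2$ nonzero entries,
one for each line. We therefore fill cells in such a way that each new cell
completes just one line, and that line dictates its value. This is the principle
of the northwest corner rule for transportation problems.

Call a line \emph{ready} if the entries placed in it so far are forced and add
up to $\frac45$. Complete a ready line with an entry $\frac15$, in a cell whose
two other lines are empty. Complete each of those two lines with an entry
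$\frac45$, again in cells whose other lines are empty. All three new entries
are forced, and one ready line has been replaced by four. We can also go the
other way. Complete many ready lines with entries $\frac15$, arranged so that
each of the other lines through these cells receives exactly four of them. These
other lines are now ready, and the number of ready lines has been halved.

So we may start with very few ready lines, let their number grow geometrically
until it is of order $n^2$, and then let it decay geometrically. If the sizes
are chosen correctly, almost every line gets completed along the way. Most cells
are placed while a constant fraction of the lines take part, and this will give
$\Theta(n)$ choices per cell on average.

Two things are missing from this picture. The first ready lines have to come
from somewhere, and the lines that remain incomplete have to be dealt with. For
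the first purpose we use a small \emph{seed}, which forces the value $\frac15$
much as an odd cycle forces the value $\frac12$ in \cite{LL}. For the second we
use the observation below.

\subsection{A scheme for constructing vertices}

\begin{definition}
Let $G$ be a nonnegative array on $[m]^{d+1}$. A line is \emph{saturated} if $G$
sums to $1$ on it. We say that $G$ is \emph{rigid} if the only real array $Z$
with $\supp(Z)\subseteq\supp(G)$ that sums to $0$ on every saturated line is
$Z=0$.
\end{definition}

\begin{proposition}\label{face}
Let $m\le n$, and let $G$ be a rigid array on $[m]^{d+1}$. If $G$ is the
restriction of some $A\in\Omega^{(d)}_n$, then it is the restriction of a vertex
of $\Omega^{(d)}_n$.
\end{proposition}

\begin{proof}
The members of $\Omega^{(d)}_n$ with support inside $\supp(A)$ form a nonempty
face. Let $X$ be a vertex of this face, and hence of $\Omega_n^{(d)}$. Take a
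saturated line of $G$ and extend it to a line of $[n]^{d+1}$. The array $A$
vanishes on the added cells, so $X$ does too, and $X$ sums to $1$ on the
original line. By rigidity, the restriction of $X-A$ to $[m]^{d+1}$ is zero.
\end{proof}

It is therefore enough to find many rigid arrays that have \emph{some}
fractional completion. Vertices were also counted through faces, for $n=3$ and
large $d$, in \cite{PT}. Our rigid arrays are obtained by substituting
$d$-permutations into the blocks of a fixed pattern. This is a version of the
familiar product construction for Latin squares, and products were used to
construct vertices by Taranenko \cite{Tar}. The outcome is as follows. Put
\[ \gamma_d=\left(e\,(d+1)\,d^{\,d/(d-1)}\right)^{-d},
\qquad\text{so that}\quad \gamma_2=\frac1{144e^2}. \]

\begin{theorem}\label{main}
For every fixed $d\ge2$ and $n\to\infty$,
\[ \big((\gamma_d-o(1))\,n\big)^{(d+1)n^d}\ \le\ v_n^{(d)}\ \le\
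\left(\frac{en}{d+1}\right)^{(d+1)n^d}. \]
In particular, $\Omega^{(2)}_n$ has $L_n^3\,e^{O(n^2)}=L_n^{3+o(1)}$ vertices.
\end{theorem}

\begin{corollary}\label{typical}
For every $d\ge2$ there is a constant $C$ such that, for large $n$, all but an
$e^{-n^d}$ fraction of the vertices of $\Omega_n^{(d)}$ have support size at
least $(1-C/\log n)(d+1)n^d$.
\end{corollary}

\section{Proof of Theorem \ref{main}}

The upper bound is \eqref{upper}. For the lower bound we first describe a
template, which records the growth and decay of the example above. We then turn
the template into many rigid arrays, complete them, and count them.

\subsection{The construction}\label{template}

Number the directions by $J=\{0,1,\ldots,d\}$, and put $D=d^2$ and
$\theta=1/(D+1)$. Fix a prime $p$ dividing $d$, and let $r$ be the least integer
with $p^r\ge(d+1)(2D+1)$. All of these depend only on $d$. Let $K>r$ be an even
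integer, to be chosen later, and set
\[ q=(d+1)d^K,\qquad \Gamma=\mathbb Z/q\mathbb Z . \]
Let $\Pi\subseteq W$ be the subgroups of $\Gamma$ of orders $p^r$ and $d^r$. Fix
distinct elements $u_1,\ldots,u_{d-1}$ of $\Pi$.

A \emph{box} is a set $B=\prod_{j\in J}B_j\subseteq\Gamma^J$ whose sides $B_j$
are cosets of one and the same subgroup. The index of this subgroup in $\Gamma$
is the \emph{index} of $B$. A single point is a box of index $q$. A \emph{label}
is a pair $(j,c)\in J\times\Gamma$, and $B$ \emph{covers} $(j,c)$ if $c\in B_j$.
The \emph{template} is a family of boxes $B$ with weights
$w(B)\in\{\theta,1-\theta\}$. The \emph{load} of a label is the total weight of
the template boxes that cover it. The template consists of a seed and $d-1$
chains.

\paragraph{The seed.}
For each $j\in J$ choose $j',j''\in J$ so that $j,j',j''$ are distinct. This is
possible since $d\ge2$. Choose points
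\[ y^j_0,\ldots,y^j_D,\ z^j_1,\ldots,z^j_D\in\Pi^J\qquad(j\in J) \]
with the following properties.
\begin{enumerate}
\item[(a)] The points $y^j_0,\ldots,y^j_D$ agree in coordinate $j$.
\item[(b)] For $1\le k\le D$, the points $y^j_{k-1}$ and $z^j_k$ agree in
coordinate $j'$, and the points $z^j_k$ and $y^j_k$ agree in coordinate $j''$.
\item[(c)] There are no other agreements, in any coordinate, among these
$(d+1)(2D+1)$ points.
\item[(d)] For $1\le h\le d-1$, coordinate $j$ of $z^j_h$ equals $u_h$.
\end{enumerate}
Such points exist. In each coordinate, (a) and (b) divide the points into at
most $|\Pi|$ classes, and we give the classes distinct values in $\Pi$. In
coordinate $j$ each $z^j_h$ is a class by itself, so (d) can be arranged. The
seed consists of the points $y^j_k$, with weight $\theta$, and the points
$z^j_k$, with weight $1-\theta$.

\paragraph{The chains.}
Let $T=2K-r$. For each $h\in[d-1]$ we choose cosets
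$C_{h,0},C_{h,1},\ldots,C_{h,T}$ of subgroups of $\Gamma$, of sizes
\[ 1,\ d,\ \ldots,\ d^{K-1},\ d^K,\ d^{K-1},\ \ldots,\ d^r . \]
We take $C_{h,0}=\{u_h\}$. All the other cosets, over all $h$, are to be
disjoint from each other and from $W$. Together with $W$, they have total size
\begin{equation}\label{budget}
(d-1)\sum_{a=1}^{K}d^a+(d-1)\sum_{a=r}^{K-1}d^a+d^r=q-d .
\end{equation}
To find them, pick disjoint cosets of the required sizes, with one extra coset
of size $d^r$, in nonincreasing order of size. At every stage the part of
$\Gamma$ already used is a union of cosets of the next size, and by
\eqref{budget} it is not all of $\Gamma$. At the end, translate everything so
that the extra coset becomes $W$.

For $0\le\tau\le T$, let $w_\tau=1-\theta$ if $\tau$ is odd and less than $K$,
and let $w_\tau=\theta$ otherwise. For $0\le\tau<T$, \emph{step $\tau$} of chain
$h$ consists of the following boxes, all of weight $w_\tau$. Write
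$C=C_{h,\tau}$ and $C'=C_{h,\tau+1}$.
\begin{itemize}
\item \emph{Growth, $\tau<K$.} For each $i\in J$, list the $d$ cosets of size
$|C|$ that make up $C'$ as $C'_{i,j}$, $j\in J\setminus\{i\}$. For each
$j\in J$, take the box with $B_j=C$ and $B_i=C'_{i,j}$ for $i\ne j$.
\item \emph{Decay, $\tau\ge K$.} For each $j\in J$ and each of the $d$ cosets
$C''$ of size $|C'|$ that make up $C$, take the box with $B_j=C''$ and $B_i=C'$
for $i\ne j$.
\end{itemize}
In both cases $j$ is called the \emph{pivot} of the box.

\begin{proposition}\label{props}
The template has the following properties.
\begin{enumerate}
\item[(i)] Its boxes are pairwise disjoint, and every load is at most $1$.
\item[(ii)] Each label shared by seed points in (a) or (b) has load $1$, and is
covered only by the points named there.
\item[(iii)] Let $B$ be a box of step $\tau$ with pivot $j$, and let $c\in B_j$.
Then $(j,c)$ has load $1$, and every other box covering it belongs to the seed
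or to step $\tau-1$.
\item[(iv)] The average load $\rho$ of the labels $(j,c)$, $c\in\Gamma$, does
not depend on $j$, and $d/q\le1-\rho\le(d^{r+1}+d)/q$.
\item[(v)] For $1\le s\le K-r$, the chains contain $(d-1)(d+1)^2$ boxes of index
$(d+1)d^s$.
\end{enumerate}
\end{proposition}

\begin{proof}
The seed points are distinct by (c). A point in a box of step $\tau$ of chain
$h$ has one coordinate in $C_{h,\tau}$ and its other $d\ge2$ coordinates in
$C_{h,\tau+1}$. So it is not a seed point, and it determines $h$, $\tau$, the
pivot, and then the box. Hence the boxes are disjoint.

The seed gives load $(D+1)\theta=1$ to the label in (a), and load
$\theta+(1-\theta)=1$ to each label in (b). Any other label is covered by at
most one seed point. Among the labels $(j,c)$ with $c\in W$, the chains cover
only the labels $(j,u_h)$. By (c) and (d), the only seed point covering
$(j,u_h)$ is $z_h^j$. This proves (ii).

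Consider a step from $C$ to $C'$ as above. It covers each label in $J\times C$
exactly once, by a box whose pivot is the direction of the label. A growth step
covers each label in $J\times C'$ once, and contributes $w_\tau=1-w_{\tau+1}$ to
its load; here we use that $K$ is even. A decay step covers each label in
$J\times C'$ exactly $d^2$ times, and contributes $D\theta=1-w_{\tau+1}$. The
seed contributes $1-\theta=1-w_0$ to the load of $(j,u_h)$. Thus the labels in
$J\times C_{h,\tau}$ have load $1$ if $\tau<T$, and load $1-\theta$ if $\tau=T$.
This proves (iii) and completes the proof of (i).

A box of index $\iota$ covers a fraction $1/\iota$ of the labels in every
direction, so $\rho$ does not depend on $j$. By \eqref{budget}, exactly $d$
elements of $\Gamma$ lie neither in $W$ nor in a chain, and their labels have
load $0$. Any other label $(j,c)$ with load below $1$ has $c$ in $W$ or in some
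$C_{h,T}$, and these sets have total size $d^{r+1}$. This gives (iv).

Finally, index $(d+1)d^s$ means sides of size $d^{K-s}$. In each chain, such
boxes come from one growth step, with $d+1$ boxes, and from one decay step, with
$d(d+1)$ boxes. This gives (v).
\end{proof}

\subsection{From the template to rigid arrays}

Let $m=q^dt$ for a positive integer $t$. We identify the range $[m]$ of the
$i$-th index with $\Gamma^{J\setminus\{i\}}\times\mathbb Z/t\mathbb Z$. A cell of
$[m]^{d+1}$ then becomes a matrix $x=(x_{ij})_{i,j\in J}$, with off-diagonal
entries in $\Gamma$ and diagonal entries in $\mathbb Z/t\mathbb Z$. Row $i$ of
this matrix is the $i$-th index of the cell. Define $c(x)\in\Gamma^J$ by
\[ c_j(x)=\sum_{i\ne j}x_{ij}. \]
Since $c_j(x)$ does not involve row $j$, it is constant on each line of
direction $j$. We give that line the label $(j,c_j(x))$.

Let $B$ be a box of index $\iota$, with underlying subgroup $\Lambda$.
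Prescribing all the off-diagonal entries of $x$ modulo $\Lambda$ singles out a
subarray of order $m/\iota^d$. The condition $c(x)\in B$ holds on all of such a
subarray or on none of it. In the first case we call the subarray a \emph{block}
of $B$. Each of the $d+1$ columns has $d$ off-diagonal entries, whose sum is
prescribed modulo $\Lambda$. So $B$ has $\iota^{d^2-1}$ blocks.

Suppose that $B$ covers the label of some line of direction $j$. On this line,
the condition $c_j(x)\in B_j$ holds automatically, and for each $i\ne j$ the
condition $c_i(x)\in B_i$ prescribes $x_{ji}$ modulo $\Lambda$. Hence the line
meets exactly one block of $B$, and the intersection is a line of that block. A
line whose label is not covered by $B$ meets no block of $B$.

A \emph{filling} of $B$ is a set of cells $F_B$ obtained by choosing a
$d$-permutation in each block of $B$ and taking the union of their supports. By
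the last paragraph,
\begin{equation}\label{once}
\text{a line has one cell in $F_B$ if $B$ covers its label, and none otherwise.}
\end{equation}
For each seed point $y$ we always use the filling
\[ F_y=\Big\{x:\ c(x)=y,\ \sum_{i\in J}x_{ii}=0\Big\}. \]
For the boxes of the chains we allow arbitrary fillings. Let $\mathcal G$ be the
set of all the resulting arrays
\[ G=\sum_B w(B)\,\mathbf 1_{F_B}, \]
where the sum runs over the template. The boxes are disjoint, so
$F_B=\{x\in\supp(G):c(x)\in B\}$. Different choices of fillings therefore give
different arrays.

\begin{proposition}\label{rigid}
Every $G\in\mathcal G$ is rigid, has all line sums at most $1$, and sums to
$\rho m$ on every $2$-plane.
\end{proposition}

\begin{proof}
By \eqref{once}, the sum of $G$ on a line is the load of its label, which is at
most $1$. A $2$-plane in which the indices $i$ and $j$ vary consists of $m$
lines of direction $j$, one for each value of row $i$. On this plane $c_j(x)$
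equals $x_{ij}$ plus a constant. So each label $(j,c)$ occurs on $m/q$ of these
lines, and the plane has sum $\rho m$.

Now let $Z$ be supported inside $\supp(G)$ and sum to zero on every saturated
line. We first show that $Z$ vanishes on the fillings of the seed. Let $N$ be
the additive group of $J\times J$ matrices with zero diagonal and off-diagonal
entries in $\Pi$. It acts on the cells by translation, and $p^rg=0$ for every
$g\in N$. Suppose that two seed points $y,y'$ agree in coordinate $i$. Let
$g\in N$ have entries $g_{ik}=y'_k-y_k$ for $k\ne i$, and zeros elsewhere. Then
$x\mapsto x+g$ is a bijection from $F_y$ to $F_{y'}$, and $x$ and $x+g$ lie on a
common line of direction $i$.

Fix $j\in J$, drop the superscript $j$, and write $F=F_{y_0}$. By \eqref{once}
and Proposition~\ref{props}(ii), a line carrying a label from (b) is saturated
and has exactly two cells in $\supp(G)$. The values of $Z$ at these two cells
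are opposite. Follow such lines from $F_{y_0}$ through
$F_{z_1},F_{y_1},\ldots,F_{z_k}$ to $F_{y_k}$. This takes an even number of
moves, each of them a translation. So for $0\le k\le D$ there is $g_k\in N$ such
that
\begin{equation}\label{link}
F+g_k=F_{y_k}\qquad\text{and}\qquad Z(x+g_k)=Z(x)\quad\text{for all }x\in F .
\end{equation}
Next we use (a). There are $f_0,\ldots,f_D\in N$ with $F+f_k=F_{y_k}$ such that,
for every $x\in F$, the line of direction $j$ through $x$ meets $\supp(G)$
exactly in $x+f_0,\ldots,x+f_D$. This line is saturated. Since
$x+f_k-g_k\in F$, it follows from \eqref{link} that
\[ \sum_{k=0}^D Z(x+f_k-g_k)=0\qquad\text{for all }x\in F . \]
In other words, the restriction of $Z$ to $F$ lies in the kernel of
$R=R_0+\cdots+R_D$, where $R_k$ is the permutation matrix of the translation of
$F$ by $f_k-g_k$. The integer matrices $R_k$ commute and satisfy $R_k^{p^r}=I$.
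As $p$ divides $D$,
\[ R^{p^r}\equiv\sum_{k=0}^D R_k^{p^r}=(D+1)I\equiv I\pmod p . \]
Hence $\det R\ne0$, and $Z$ vanishes on $F$. By the lines of (b), it then
vanishes on every $F_{y_k}$ and $F_{z_k}$.

We treat the chains by induction on $\tau$. Let $x\in F_B$, where $B$ is a box
of step $\tau$ with pivot $j$. By \eqref{once} and
Proposition~\ref{props}(iii), the line of direction $j$ through $x$ is
saturated, and its other cells in $\supp(G)$ come from the seed or from step
$\tau-1$. We already know that $Z$ vanishes on those cells, so $Z(x)=0$.
\end{proof}

\subsection{Completing the array}

The next statement is a fractional relative of the embedding theorems of Ryser
\cite{Rys} and Cruse \cite{Cru} for Latin rectangles. In the fractional setting
the completion can be written down explicitly.

\begin{proposition}\label{complete}
Let $n=m+b$ with $1\le b\le m$. Let $G$ be a nonnegative array on $[m]^{d+1}$
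whose line sums are at most $1$ and whose $2$-planes all have sum $\rho m$. If
\begin{equation}\label{tolerance}
|\rho n-m|\le m\,(b/m)^{d+1},
\end{equation}
then $G$ is the restriction of a member of $\Omega^{(d)}_n$.
\end{proposition}

\begin{proof}
Let $Q$ be the $n\times m$ matrix whose first $m$ rows form the identity matrix
and whose remaining entries all equal $-1/b$. For $x\in[n]^{d+1}$ put
\[ A(x)=\frac1n+\sum_{y\in[m]^{d+1}}\Big(G(y)-\frac1n\Big)
\prod_{j\in J}Q(x_j,y_j). \]
Every column of $Q$ sums to zero, so every line of $A$ sums to $1$.

Suppose that exactly $k$ indices of $x$ exceed $m$. Let $P$ be the $k$-plane of
$[m]^{d+1}$ in which these indices vary and the others agree with $x$, and let
$G(P)$ be the sum of $G$ on $P$. Then
\[ A(x)=\frac1n+\Big(-\frac1b\Big)^{k}\Big(G(P)-\frac{m^k}{n}\Big). \]
For $k=0$ this is $G(x)$. For $k=1$ it is $(1-G(P))/b\ge0$. For $k\ge2$ we have
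$G(P)=\rho m^{k-1}$, so \eqref{tolerance} gives
\[ \Big|A(x)-\frac1n\Big|=\frac{m^{k-1}\,|\rho n-m|}{n\,b^k}
\le\frac1n\Big(\frac bm\Big)^{d+1-k}\le\frac1n . \]
Thus $A$ is nonnegative and extends $G$.
\end{proof}

\subsection{Counting}\label{counting}

Let $n$ be large. Take $K$ to be the least even integer with $K>r$ and
$d^K\ge\log^2n$, so that $q=\Theta(\log^2n)$. Let $m=q^dt$ be the largest
multiple of $q^d$ that is at most $\rho n$, and put $b=n-m$. By
Proposition~\ref{props}(iv),
\[ \frac nq\le b=O\Big(\frac nq\Big). \]
In particular $1\le b\le m$ and $t\to\infty$. Moreover, for large $n$,
\[ |\rho n-m|<q^d\le\frac n{q^{d+1}}\le\frac{b^{d+1}}{n^d}
\le m\,(b/m)^{d+1}. \]
By Propositions \ref{rigid}, \ref{complete} and \ref{face}, every
$G\in\mathcal G$ is the restriction of a vertex of $\Omega^{(d)}_n$. Therefore
$v_n^{(d)}\ge|\mathcal G|$.

Every block has order at least $t$. By Theorem~\ref{perms} there is a sequence
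$0\le\varepsilon_n\to0$ such that
$\log|S^{(d)}_\ell|\ge\ell^d(\log\ell-d-\varepsilon_n)$ for all $\ell\ge t$. A
box of index $\iota$ has $\iota^{d^2-1}$ blocks of order $m/\iota^d$, so the
logarithm of its number of fillings is at least
\[ \frac{m^d}{\iota}\big(\log m-d\log\iota-d-\varepsilon_n\big). \]
We add this up over the boxes in Proposition~\ref{props}(v). Every other box has
at least one filling, so
\[ \log|\mathcal G|\ge(d+1)m^d\sum_{s=1}^{K-r}\frac{d-1}{d^s}
\Big(\log m-d\log(d+1)-ds\log d-d-\varepsilon_n\Big). \]
Now
\begin{equation}\label{sums}
\sum_{s=1}^{K-r}\frac{d-1}{d^s}=1-O(1/q),\qquad
\sum_{s=1}^{\infty}\frac{(d-1)s}{d^s}=\frac d{d-1}.
\end{equation}
Since $m=(1-O(1/q))n$ and $(\log n)/q\to0$, we obtain
\begin{align*}
\log v_n^{(d)}
&\ge(d+1)n^d\Big(\log n-d-d\log(d+1)-\frac{d^2}{d-1}\log d-o(1)\Big)\\
&=(d+1)n^d\big(\log n+\log\gamma_d-o(1)\big).
\end{align*}
This is the required lower bound. The statement about $\Omega_n^{(2)}$ follows
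because $L_n=n^{n^2}e^{O(n^2)}$. \qed

\begin{proof}[Proof of Corollary \ref{typical}]
Put $M=(d+1)n^d$, $C=3-\log\gamma_d$ and $\eta=C/\log n$. For large $n$ we have
$(1-\eta)(d+1)\ge1$. By \eqref{binom}, the number of vertices with support size
at most $(1-\eta)M$ is then at most
\[ (en)^{(1-\eta)M}\le\big(e^{1-C}n\big)^M=\big(e^{-2}\gamma_d\,n\big)^M . \]
By Theorem~\ref{main}, this is at most $e^{-M}v_n^{(d)}$ for large $n$.
\end{proof}

\section{A variation: hyperplane sums}\label{variation}

Let $\Sigma^{(d)}_n$ be the polytope of nonnegative arrays on $[n]^{d+1}$ in
which every hyperplane has sum $1$. Its zero-one members form a set $T^{(d)}_n$
of size $(n!)^d$. Linial and Luria \cite{LL} constructed $n^{(4-o(1))n}$
vertices of $\Sigma_n^{(2)}$. This polytope is also known as the axial
assignment polytope, and other lower bounds on its number of nonintegral
vertices appear in \cite{KKL,Kra}. We include the next theorem as a second
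application of the template, without attempting a comparison with those two
papers.

\begin{theorem}
For every fixed $d\ge2$, the number of vertices of $\Sigma^{(d)}_n$ lies between
$\big((\gamma_d-o(1))\,n^d\big)^{(d+1)n}$ and $\big(en^d/(d+1)\big)^{(d+1)n}$.
\end{theorem}

\begin{proof}
There are $(d+1)n$ equations, so the upper bound follows from \eqref{binom}.

For the lower bound take $q$ as in Section~\ref{counting}, let
$t=\lfloor n/q\rfloor$ and $m=qt$, and identify $[m]$ with $\Gamma\times[t]$. The
hyperplane on which the $j$-th index equals $(c,a)$ gets the label $(j,c)$. A box
$B$ of index $\iota$ defines the subarray $\prod_j(B_j\times[t])$, of order
$\ell=m/\iota$. Let $F_B$ be the support of a member of $T^{(d)}_\ell$ placed in
this subarray. For a box of a chain we allow any of the
$(\ell!)^d\ge(\ell/e)^{d\ell}$ choices. For a seed point $y$ we take the cells
$y[a]=((y_j,a))_{j\in J}$, $a\in[t]$. Put $G=\sum_Bw(B)\mathbf 1_{F_B}$, viewed
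as an array on $[n]^{d+1}$. Then \eqref{once} holds with hyperplanes in place of
lines. So the sum of $G$ on a labelled hyperplane is the load of its label, and
on an unlabelled hyperplane it is $0$.

Let $1-\delta_j(i)$ be the sum of $G$ on the hyperplane $x_j=i$. For each $j$,
the nonnegative numbers $\delta_j(i)$ add up to $\Delta=n-\rho m>0$. Hence
\[ A(x)=G(x)+\Delta^{-d}\prod_{j\in J}\delta_j(x_j) \]
defines a member of $\Sigma_n^{(d)}$. Let $U$ be the union of the hyperplanes
whose label has load $1$. This set does not depend on our choices, it contains
$\supp(G)$, and $A=G$ on $U$.

Take a vertex $X$ of $\Sigma_n^{(d)}$ with $\supp(X)\subseteq\supp(A)$. Let $Z$
equal $X-G$ on $U$ and $0$ elsewhere. Then $Z$ is supported inside $\supp(G)$
and sums to zero on each hyperplane whose label has load $1$. For fixed $j$ and
$a$, the labels in (b) give
\[ Z(y^j_0[a])=-Z(z^j_1[a])=Z(y^j_1[a])=\cdots=Z(y^j_D[a]), \]
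and the label in (a) gives $\sum_kZ(y_k^j[a])=0$. So $Z$ vanishes on the seed.
By Proposition~\ref{props}(iii) and induction on the step, $Z=0$. Thus $X=G$ on
$U$, and different choices give different vertices.

By Proposition~\ref{props}(v) and \eqref{sums}, the logarithm of the number of
choices is at least
\[ d(d+1)m\sum_{s=1}^{K-r}\frac{d-1}{d^s}
\big(\log m-\log(d+1)-s\log d-1\big), \]
which equals $(d+1)n\big(d\log n+\log\gamma_d-o(1)\big)$.
\end{proof}

\section{Open questions}

\begin{itemize}
\item Does $\frac1n\big(v_n^{(d)}\big)^{1/((d+1)n^d)}$ converge, and to what
limit? Theorem~\ref{main} confines it to a bounded interval away from zero. We
have not tried to optimize $\gamma_d$.
\item The support of a vertex of $\Omega_n^{(d)}$ has at most
$n^{d+1}-(n-1)^{d+1}$ cells, this being the rank of the constraints. For a
typical vertex, Corollary~\ref{typical} shows that the shortfall is
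$O(n^d/\log n)$. What is its true order?
\item Linial and Luria \cite{LL} also proposed prescribing the sums on all
$k$-planes, for $1<k<d$. Counting supports bounds the logarithm of the number
of vertices by $(1+o(1))\,k\binom{d+1}{k}n^{d+1-k}\log n$. We have shown that
this is sharp for $k=1$ and for $k=d$. Is it sharp for every $k$?
\end{itemize}

\end{document}
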